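\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\FN}{F_\omega^{\op N}}
\newcommand{\FNi}{F_\omega^{\op N\iota}}
\newcommand{\q}[1]{\ulcorner #1\urcorner}
\newcommand{\tr}[1]{\llbracket #1\rrbracket}
\newcommand{\ix}[1]{\langle #1\rangle}
\newcommand{\id}{\op{id}}
\newcommand{\Nat}{\op{Nat}}
\newcommand{\Exp}{\op{Exp}}
\newcommand{\red}{\leadsto}
\newcommand{\eqb}{=_\beta}
\newcommand{\D}{\mathcal D}
\allowdisplaybreaks

\title{Strongly Normalizing Self-Evaluation\\ with Transparent Trails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
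\maketitle

\begin{abstract}
Calculi for audited computation record the history of a program and let programs examine it. In the strongly normalizing calculus of Ricciotti and Cheney, recording is built in, and the terms involved in each step are hidden from the auditor. We show that a total language can instead program its own auditor. This requires a typed \emph{self-evaluator}, which maps the representation of each program to the representation of its result. To our knowledge, these were previously known only for calculi with non-terminating programs. We construct one for System $F_\omega$ extended with type-level natural numbers, a strongly normalizing calculus with decidable type checking. Programs are represented with one constructor per syntax node. Closed terms of the calculus contract any chosen redex, bound the length of all reductions of a program, and compute its normal-order trail as a list of typed, executable programs. The last construction also covers programs that inspect their own trail while they run.
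\end{abstract}

\section{Introduction}

History-based access control~\cite{AF03}, provenance tracking and reproducible computation all need a record, or \emph{trail}, of how a result was obtained. When trails are first-class values, the tools that check them are ordinary programs, which can be type checked and audited in turn. These tools should also terminate, since an auditor that loops delivers no verdict. This paper asks how much of its own execution a terminating language can observe and control.

Bavera and Bonelli~\cite{BB15} derived a calculus with trail inspection from justification logic~\cite{Art01}. Ricciotti and Cheney~\cite{RC17} simplified it to a calculus $\lambda^{hc}$ and proved strong normalization. Their calculus is simply typed, and its recording mechanism is primitive. Its trails are also partly opaque: an inspection learns that a $\beta$-step took place, but not which function was applied to which argument. They identify transparent $\beta$-trails and richer languages as next steps.

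We aim for trails whose entries are the intermediate programs themselves, typed and executable, and which are computed by a program of the same language. The last entry of such a trail is the result, so this program yields a \emph{self-evaluator}: a term $\op{eval}$ with
\[ \op{eval}\,\q e \eqb \q{\,\text{the normal form of } e\,} \]
for every closed $e$, where $\q e$ is the representation of $e$. A \emph{self-recognizer} does less. It recovers $e$ from $\q e$ and leaves evaluation to the host language, where it cannot be observed.

Mogensen~\cite{Mog92} gave both operations for the untyped $\lambda$-calculus. A diagonal argument was long taken to exclude both from total languages, until Brown and Palsberg~\cite{BP16} built a self-recognizer for System $F_\omega$. They then built a polymorphically typed self-evaluator~\cite{BP17}, but in an extension of $F_\omega$ with recursive types and intensional type functions, which is not normalizing. To our knowledge, it has remained open whether a strongly normalizing calculus can have one.

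As Bauer~\cite{Bau16} observed, such questions become trivial if a representation may simply store the answers. We therefore require it to be \emph{structural}. Each syntax node becomes one constructor, applied to the representations of its subterms and to data that depend only on the types at that node. Our contributions are as follows.

\begin{itemize}
\item We give a structural self-representation of $\FN$, which is $F_\omega$ with a kind of natural numbers. The calculus is strongly normalizing and has neither recursive types nor type analysis. The new idea is to represent each type by an infinite \emph{stream} of translations, so that a program transformation can use up one of them and still return a full representation (Section~\ref{sec:rep}).
\item We define in $\FN$ a one-step reducer, a self-evaluator, and a term that bounds the length of every reduction of a represented program. Hence the calculus can run its own programs under any definable history-dependent strategy (Section~\ref{sec:eval}).
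\item We add a constant through which a running program reads the syntax of its own trail. The extended calculus is still strongly normalizing, and a term of $\FN$ computes the normal-order trail of each of its programs (Sections~\ref{sec:calc} and~\ref{sec:audit}).
\end{itemize}

Section~\ref{sec:related} discusses related work. The more routine proofs are in Appendix~\ref{app:proofs}.

\section{A polymorphic history-aware calculus}\label{sec:calc}

\subsection{Syntax}

The calculus $\FNi$ has the following kinds, types and terms:
\begin{align*}
K,L &::= * \mid \op N \mid K\to L\\
T,U,A,B &::= X \mid \lambda X^K.T \mid T\,U \mid A\to B \mid \forall X^K.A\\
 &\qquad \mid \op z \mid \op{suc}(T) \mid \op{pre}(T) \mid \op{ifz}(T,A,B)\\
e,b,u,v &::= x \mid \lambda x^A.e \mid u\,v \mid \Lambda X^K.e \mid e[T] \mid \iota
\end{align*}
The constant $\iota$ inspects the trail. Terms without $\iota$ are \emph{pure}, and they form the calculus $\FN$.

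We use the usual Church encodings of tuples, options, lists and $\Nat=\forall X^*.(X\to X)\to X\to X$, and write $\bar n$ for a numeral. Projections and case analysis on options compute for arbitrary components. Every primitive recursive function on first-order data is definable on canonical arguments~\cite{BB85}.

Two such data types are needed. The type $\op{Path}$ of bit strings describes positions in a term: $1$ selects the argument of an application, and $0$ selects the function, or the only subterm of any other node. The type $\op{Tm}$ has constructors $\op{Var}$, $\op{Lam}$, $\op{App}$, $\op{TLam}$, $\op{TApp}$ and $\op{Ins}$. The \emph{syntax tree} $\mathrm{tree}(e):\op{Tm}$ keeps every node of $e$, omits types, and names variables by de Bruijn levels.

\subsection{Type system}

Kinding is that of $F_\omega$~\cite{Gir72}, with these additions. We have $\op z:\op N$. If $T:\op N$ and $A,B:*$, then $\op{suc}(T):\op N$, $\op{pre}(T):\op N$ and $\op{ifz}(T,A,B):*$. Type equality is the congruence on well-kinded types generated by $\beta$, $\eta$ and
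\[
\op{pre}(\op{suc}(T))=T,\qquad \op{ifz}(\op z,A,B)=A,\qquad \op{ifz}(\op{suc}(T),A,B)=B .
\]
We identify equal types, also inside terms. The typing rules for terms are those of $F_\omega$, together with $\iota:\Nat$. All terms below are well typed.

\subsection{Semantics}

The relation $\red$ is the closure under all contexts of
\[
(\lambda x^A.b)\,v\red b[v/x],\qquad (\Lambda X^K.b)[T]\red b[T/X],\qquad \iota\red\bar n\quad(n\in\mathbb N).
\]
We write $\eqb$ for the equivalence it generates on pure terms. If $e$ has a redex at position $\pi$, then $e/(\pi,n)$ is the result of contracting it, using $\bar n$ if the redex is $\iota$.

\begin{lemma}\label{lem:basic}
Type equality is decidable, and $\to$ and $\forall$ are injective and distinct. Hence type checking is decidable, each term has a unique type, and $\red$ preserves it. Reduction of pure terms is confluent.
\end{lemma}

Fix an injective primitive recursive numbering of lists of syntax trees, and let $\#(e_0,\dots,e_i)$ be the number of the list $\mathrm{tree}(e_0),\dots,\mathrm{tree}(e_i)$.

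\begin{definition}[trail]
A \emph{trail} is a sequence $e_0,e_1,\dots$ of closed terms in which $e_{i+1}=e_i/(\pi_i,\#(e_0,\dots,e_i))$ for some redex position $\pi_i$ of $e_i$. The \emph{normal-order trail} of $e_0$ always contracts the leftmost-outermost redex, and continues until there is none.
\end{definition}

\begin{example}
Let $e_0=(\lambda x^{\Nat}.x)\,\iota$. Its normal-order trail is $e_0,\ \iota,\ \overline{\#(e_0,\iota)}$. The result can be decoded to find the function and argument of the first step. Contracting $\iota$ first gives $\overline{\#(e_0)}$ instead, so, as in $\lambda^{hc}$, results depend on the strategy.
\end{example}

\begin{theorem}[strong normalization]\label{thm:sn}
No term has an infinite $\red$-reduction. In particular, every trail is finite.
\end{theorem}

The proof uses Girard's candidates. Letting an inspection return an arbitrary value, so that history plays no part in the termination argument, is an idea from~\cite{RC17}.

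\section{Self-representation}\label{sec:rep}

\subsection{Overview}

We shall define a closed type operator $\Exp$ and, for each closed type $A$, a closed type $\tilde A$. We write $\Box A$ for $\Exp\,A\,\tilde A$. Our main result is the following.

\begin{theorem}\label{thm:main}
There is an injective structural map sending each closed term $e:A$ of $\FNi$ to a closed pure normal form $\q e:\Box A$. There are closed pure terms
\begin{align*}
\op{run} &: \forall a\,\alpha.\ \Nat\to\Exp\,a\,\alpha\to a\\
\op{syntax} &: \forall a\,\alpha.\ \Exp\,a\,\alpha\to\op{Tm}\\
\op{contract} &: \forall a\,\alpha.\ \Exp\,a\,\alpha\to\op{Path}\to\Nat\to\Exp\,a\,\alpha\\
\op{audit} &: \forall a\,\alpha.\ \Exp\,a\,\alpha\to\op{List}(\Exp\,a\,\alpha)\\
\op{eval} &: \forall a\,\alpha.\ \Exp\,a\,\alpha\to\Exp\,a\,\alpha\\
\op{bound} &: \forall a\,\alpha.\ \Exp\,a\,\alpha\to\Nat
\end{align*}
that satisfy the following for every closed $e$ (we omit type arguments).
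\begin{enumerate}
\item $\op{run}\,\bar n\,\q e\eqb e[\bar n/\iota]$ and $\op{syntax}\,\q e\eqb\mathrm{tree}(e)$.
\item $\op{contract}\,\q e\,\pi\,\bar n\eqb\q{e/(\pi,n)}$ whenever $e$ has a redex at $\pi$.
\item If $e_0,\dots,e_k$ is the normal-order trail of $e$, then
\[\op{audit}\,\q e\eqb[\q{e_0},\dots,\q{e_k}]\qquad\text{and}\qquad\op{eval}\,\q e\eqb\q{e_k}.\]
\item If $e$ is pure, then $\op{bound}\,\q e\eqb\bar n$ for some $n$ such that every reduction of $e$ has at most $n$ steps.
\end{enumerate}
\end{theorem}

Thus $\op{eval}$ is a self-evaluator both for $\FN$ and for $\FNi$. It applies to itself: for pure $e$ with normal form $v$ we have $\op{eval}\,\q{\op{eval}\,\q e}\eqb\q{\q v}$.

Here is the idea, informally. In the representation of~\cite{BP16}, a program is a fold that is polymorphic in a \emph{carrier} $F:*\to *$. A subterm of type $A$ yields a value of type $F\,A_F$, where $(A\to B)_F=F\,A_F\to F\,B_F$. A fold with a suitable carrier $G$ can keep the body of an abstraction as a function on $G$-values, which is what contracting a redex requires. But this fold sees only the types $A_G$, whereas its output must be annotated with the types $A_{F'}$, for an arbitrary carrier $F'$. If representations supply two translations of each type, the output must supply two as well, and then the input needs three.

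We end this regress by supplying infinitely many. A representation is polymorphic in a stream of carriers. To contract a redex, we put a working carrier in front of the stream $F'$ required by the output, fold over the input, and read the output off the tail. The kind $\op N$ serves to make the tail of the extended stream \emph{equal} to $F'$.

\subsection{Streams of types}

Let $\op M=\op N\to\op N$, with identity $\id$ and composition $m\circ m'=\lambda Y.m\,(m'\,Y)$. Put $S=\lambda Y.\op{suc}(Y)$ and $P=\lambda Y.\op{pre}(Y)$. The monoid laws hold as type equalities, and so does $P\circ S=\id$. This is why we index streams by $\op M$ rather than by $\op N$.

A \emph{stream} is a type $R:\op M\to K$. Its \emph{shift} by $m$ is $R\cdot m=\lambda m'.R\,(m\circ m')$. Then
\[ R\cdot\id=R,\qquad (R\cdot m)\cdot m'=R\cdot(m\circ m'),\qquad (R\cdot m)\,\id=R\,m. \]
We regard $R\,\id$ as the head of $R$ and $R\cdot S$ as its tail.

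An \emph{index} is a pair $\sigma=(A,R)$ with $A:*$ and $R:\op M\to *$. We write $|\sigma|=A$, $\sigma(m)=R\,m$ and $\sigma\cdot m=(A,R\cdot m)$. Pairs of types are only notation: binding or passing a pair means binding or passing its two components in turn.

Fix a variable $F$ of kind $\Phi=\op M\to *\to(\op M\to *)\to *$, the stream of carriers. Define
\[
V\sigma=F\,\id\,\sigma,\qquad V_m\sigma=F\,m\,(\sigma\cdot m),\qquad
\sigma\Rightarrow\tau=(|\sigma|\to|\tau|,\ \lambda m.\,V_m\sigma\to V_m\tau).
\]
Kinds are translated by
\[ *^\circ=*,\qquad \op N^\circ=\op N,\qquad (K\to L)^\circ=K\to K^\bullet\to L^\circ,\qquad K^\bullet=\op M\to K^\circ. \]
Each variable $X:K$ of the program being represented gets a fresh \emph{companion} $\hat X:K^\bullet$. For a type or term $E$, let $E\{m\}$ be the result of simultaneously replacing $F$ by $F\cdot m$ and each free companion $\hat X$ by $\hat X\cdot m$. Here $m$ is always built by composition from $\id$, $S$, $P$ and fresh variables. The laws of shifts give
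\begin{equation}\label{eq:shift}
E\{\id\}=E,\qquad E\{m'\}\{m\}=E\{m\circ m'\}.
\end{equation}

\begin{definition}[translation of types]
For a type $T$ we define $T^\circ$ by recursion, writing $T^\bullet=\lambda m.T^\circ\{m\}$, $\ix T=(T,T^\bullet)$, and $\ix X=(X,\hat X)$ in binders:
\begin{align*}
X^\circ&=\hat X\,\id & (\lambda X.T)^\circ&=\lambda\ix X.T^\circ & (T\,U)^\circ&=T^\circ\,\ix U\\
(A\to B)^\circ&=V\ix A\to V\ix B & (\forall X.B)^\circ&=\forall\ix X.V\ix B
\end{align*}
The translation commutes with $\op z$, $\op{suc}$, $\op{pre}$ and $\op{ifz}$.
\end{definition}

\begin{lemma}\label{lem:types}
Let $T:K$.
\begin{enumerate}
\item $T^\circ:K^\circ$ and $T^\bullet:K^\bullet$. Moreover $T^\bullet\,\id=T^\circ$, $X^\bullet=\hat X$ and $T^\bullet\{m\}=T^\bullet\cdot m$.
\item The substitution $[\ix U/\ix X]$ commutes with $\{m\}$, and $(T[U/X])^\circ=T^\circ[\ix U/\ix X]$. The same equation holds for $T^\bullet$.
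\item Equal types have equal translations.
\item $\ix{A\to B}=\ix A\Rightarrow\ix B$.
\end{enumerate}
\end{lemma}

\subsection{Quotation}

A fold cannot see the kind of a quantified variable, since a fixed set of constructors must serve all kinds. As in~\cite{BP16}, the nodes for type abstraction and type application therefore carry small \emph{witnesses} that handle the quantifier for it.

Let $\op{Gen}^0_F(\rho)$ be the product of the first three types below, and $\op{Inst}^0_F(\rho,\tau)$ the product of the last two. The labels name the projections.
\begin{align*}
\op{strip}&:\forall C^*.\,(\forall\sigma.V\sigma\to C)\to\rho(\id)\to C & \op{spec}&:|\rho|\to|\tau|\\
\op{close}&:(\forall\sigma.V\sigma\to|\sigma|)\to\rho(\id)\to|\rho| & \op{inst}&:\rho(\id)\to V\tau\\
\op{shift}&:(\forall\sigma.V\sigma\to V_S\sigma)\to\rho(\id)\to\rho(S)
\end{align*}
A witness provides these operations at every position of the stream:
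\[
\op{Gen}_F(\rho)=\forall m.\,\op{Gen}^0_{F\cdot m}(\rho\cdot m),\qquad
\op{Inst}_F(\rho,\tau)=\forall m.\,\op{Inst}^0_{F\cdot m}(\rho\cdot m,\tau\cdot m).
\]
For a witness $g$, we write $g.\op{strip}$ and so on for the components of $g[\id]$, and $g\cdot S$ for $\Lambda m.g[S\circ m]$. If $g:\op{Gen}_F(\rho)$, then $g\cdot S:\op{Gen}_{F\cdot S}(\rho\cdot S)$, and similarly for $\op{Inst}$.

Every kind $K$ has a closed type $d_K$: take $d_*=\Nat$, $d_{\op N}=\op z$ and $d_{K\to L}=\lambda X^K.d_L$. For $A=\forall X^K.B$ and $T:K$, abbreviate $k[\ix B]\,(y[\ix X])$ by $t$ and define
\begin{align*}
\op{strip}_A&=\Lambda C.\lambda k.\lambda y.\ t[d_K/X,\,d_{K^\bullet}/\hat X] & \op{spec}_{A,T}&=\lambda x.\,x[T]\\
\op{close}_A&=\lambda k.\lambda y.\Lambda X.\ t[d_{K^\bullet}/\hat X] & \op{inst}_{A,T}&=\lambda y.\,y[\ix T]\\
\op{shift}_A&=\lambda k.\lambda y.\Lambda\ix X.\ t[\hat X\cdot P/\hat X]
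\end{align*}
\[
g_A=\Lambda m.(\op{strip}_A,\op{close}_A,\op{shift}_A)\{m\},\qquad
h_{A,T}=\Lambda m.(\op{spec}_{A,T},\op{inst}_{A,T})\{m\}.
\]

\begin{lemma}\label{lem:wit}
We have $g_A:\op{Gen}_F(\ix A)$ and $h_{A,T}:\op{Inst}_F(\ix A,\ix{B[T/X]})$. Moreover $g_A\cdot S\eqb g_A\{S\}$ and $h_{A,T}\cdot S\eqb h_{A,T}\{S\}$.
\end{lemma}

\begin{proof}
In all cases $y$ has type $\ix A(\id)=\forall\ix X.V\ix B$. The typing of $\op{strip}_A$, $\op{close}_A$ and $\op{spec}_{A,T}$ is immediate, and that of $\op{inst}_{A,T}$ follows from Lemma~\ref{lem:types}(2).

In $\op{shift}_A$, the term $t$ has type $V_S\ix B=(V\ix B)\{S\}$. Since $(\hat X\cdot P)\cdot S=\hat X$, substituting $\hat X\cdot P$ undoes the shift of $\hat X$ and leaves the other variables shifted. Abstracting over $\ix X$ thus gives the type $(\forall\ix X.V\ix B)\{S\}=\ix A(S)$, as required.

Applying $\{m\}$ to these typings gives those of $g_A$ and $h_{A,T}$, because $\ix A\{m\}=\ix A\cdot m$. The last two equations are instances of~\eqref{eq:shift}.
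\end{proof}

An \emph{$F$-algebra} consists of five terms with the following types:
\begin{align*}
\op{lam}&:\forall\sigma\,\tau.\,(V\sigma\to V\tau)\to V(\sigma\Rightarrow\tau) &
\op{tlam}&:\forall\rho.\,\op{Gen}_F(\rho)\to\rho(\id)\to V\rho\\
\op{app}&:\forall\sigma\,\tau.\,V(\sigma\Rightarrow\tau)\to V\sigma\to V\tau &
\op{tapp}&:\forall\rho\,\tau.\,\op{Inst}_F(\rho,\tau)\to V\rho\to V\tau\\
\op{ins}&:V\ix\Nat
\end{align*}
We write $\mathit{alg}$ for five variables with these names, called the \emph{constructors}, and $\op{Alg}_F\to C$ for the curried function type taking them to $C$.

\begin{definition}[quotation]
For a possibly open term $e$, define $\tr e$ by
\begin{align*}
\tr x&=x\qquad\qquad \tr\iota=\op{ins}\\
\tr{\lambda x^A.b}&=\op{lam}[\ix A][\ix B]\,(\lambda x^{V\ix A}.\tr b) && (b:B)\\
\tr{u\,v}&=\op{app}[\ix A][\ix B]\,\tr u\,\tr v && (u:A\to B)\\
\tr{\Lambda X.b}&=\op{tlam}[\ix A]\,g_A\,(\Lambda\ix X.\tr b) && (\Lambda X.b:A)\\
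\tr{u[T]}&=\op{tapp}[\ix A][\ix{B[T/X]}]\,h_{A,T}\,\tr u && (u:A=\forall X.B)
\end{align*}
For closed $e:A$, put $\q e=\Lambda F.\lambda\mathit{alg}.\tr e$ and $\tilde A=\lambda F.A^\circ$. Finally,
\[ \Exp=\lambda a^*.\lambda\alpha^{\Phi\to *}.\ \forall F.\ \op{Alg}_F\to V(a,\ \lambda m.\alpha\,(F\cdot m)). \]
\end{definition}

This is well defined by Lemmas~\ref{lem:basic} and~\ref{lem:types}(3). From now on we omit the index arguments of constructors.

\begin{lemma}\label{lem:quote}
If $e:A$, then $\tr e:V\ix A$ when each free $x:B$ is given type $V\ix B$. We have
\[ \tr{b[v/x]}=\tr b[\tr v/x],\qquad \tr{b[T/X]}=\tr b[\ix T/\ix X]. \]
For closed $e:A$, the term $\q e$ is a closed pure normal form of type $\Box A$, and it determines $e$.
\end{lemma}

\begin{proof}
The typing and both equations follow by induction on terms from Lemmas~\ref{lem:types} and~\ref{lem:wit}. Indices and witnesses commute with $[\ix T/\ix X]$ by Lemma~\ref{lem:types}(2). For closed $A$ we have $\lambda m.\tilde A\,(F\cdot m)=A^\bullet$, so $\q e:\Box A$.

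Witnesses are normal, and every other application in $\tr e$ is headed by a constructor, so $\q e$ is normal. The nodes and variables of $e$ can be read off $\tr e$. Its annotations appear in the indices, in the binders and in $\op{spec}_{A,T}$.
\end{proof}

Ignoring types, witnesses have constant size, so the size of $\q e$ is linear in that of $e$. New programs can also be assembled at run time. For instance, $\lambda r.\lambda r'.\Lambda F.\lambda\mathit{alg}.\,\op{app}\,(r[F]\,\mathit{alg})\,(r'[F]\,\mathit{alg})$ maps $\q u$ and $\q v$ to $\q{u\,v}$. Likewise,
\[
\op{num}=\lambda n.\ \op{tlam}\;g_{\Nat}\,\bigl(\Lambda\ix X.\,\op{lam}\,(\lambda f.\,\op{lam}\,(\lambda x.\,n[V\ix X]\,(\op{app}\,f)\,x))\bigr)
\]
satisfies $\op{num}\,\bar n\eqb\tr{\bar n}$ and does not use $\op{ins}$.

\subsection{Replay and inspection}

Given $G:\Phi$ and a $G$-algebra, the \emph{fold} of $r:\Exp\,a\,\alpha$ is $r[G]$ applied to that algebra. Let $\tr e_G$ be $\tr e$ with $G$ substituted for $F$ and the algebra for the constructors. Then the fold of $\q e$ reduces to $\tr e_G$.

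\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $\op{run}\,n$ be the fold with $G=\lambda m.\lambda\sigma.|\sigma|$ and
\begin{gather*}
\op{lam}\,f=f,\qquad \op{app}\,u\,v=u\,v,\qquad \op{ins}=n,\\
\op{tlam}\,g\,y=g.\op{close}\,(\Lambda\sigma.\lambda x.x)\,y,\qquad \op{tapp}\,h\,u=h.\op{spec}\,u .
\end{gather*}
By induction on open terms, $\tr e_G\eqb e[n/\iota]$. The case $\Lambda X.b$ produces $\Lambda X.\tr b_G[d_{K^\bullet}/\hat X]$, and the substitution has no effect on $b[n/\iota]$, in which $\hat X$ does not occur. The other cases are immediate.

For $\op{syntax}$, take $G=\lambda m.\lambda\sigma.\Nat\to\op{Tm}$ and
\begin{align*}
\op{lam}\,f&=\lambda j.\,\op{Lam}\,(f\,(\lambda\_.\op{Var}\,j)\,(j+1)) & \op{app}\,u\,v&=\lambda j.\,\op{App}\,(u\,j)\,(v\,j)\\
\op{tlam}\,g\,y&=\lambda j.\,\op{TLam}\,(g.\op{strip}\,(\Lambda\sigma.\lambda u.u\,j)\,y) & \op{tapp}\,h\,u&=\lambda j.\,\op{TApp}\,(u\,j)
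\end{align*}
with $\op{ins}=\lambda j.\op{Ins}$, and apply the fold to $\bar0$. Suppose the free term variables of $e$ are among $x_0,\dots,x_{j-1}$. By induction, $\tr e_G\,\bar\jmath\eqb\mathrm{tree}(e)$ once each $x_i$ is replaced by $\lambda\_.\op{Var}\,\bar\imath$. In the case $\Lambda X.b$, the substitution made by $\op{strip}$ has no effect on the closed term $\mathrm{tree}(b)$.
\end{proof}

\section{Self-evaluation}\label{sec:eval}

We separate two tasks. One fold performs a single reduction step, and is where streams are needed. A second fold repeats that step often enough, replacing the general recursion of a conventional evaluator.

\subsection{Contracting a redex}

Fix variables $n:\Nat$ and $F':\Phi$, and constructors $\op{lam}',\dots,\op{ins}'$ for $F'$. These will be the parameters of the output. Write $V'\sigma=F'\,\id\,\sigma$, and define
\begin{align*}
W\sigma&=V'(\sigma\cdot S)\ \times\ (\op{Path}\to V'(\sigma\cdot S))\ \times\ \op{Option}(\sigma(\id)),\\
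G&=\lambda m.\lambda\sigma.\ \op{ifz}\bigl(m\,\op z,\ W\sigma,\ F'\,(P\circ m)\,\sigma\bigr).
\end{align*}
The projections of $W\sigma$ are called $\op{old}$, $\op{new}$ and $\op{fun}$. They hold the unchanged term, the term contracted at a given position, and its body if it is an abstraction.

Since $\id\,\op z=\op z$, $(S\circ m)\,\op z=\op{suc}(m\,\op z)$ and $P\circ S=\id$, we have the two equalities on which the construction rests:
\begin{equation}\label{eq:cons}
G\,\id\,\sigma=W\sigma,\qquad G\cdot S=F'.
\end{equation}
When $F$ is $G$, they give $V\sigma=W\sigma$ and $V_S\sigma=V'(\sigma\cdot S)$, and also
\[
(\sigma\Rightarrow_G\tau)(\id)=W\sigma\to W\tau,\qquad
(\sigma\Rightarrow_G\tau)\cdot S=(\sigma\cdot S)\Rightarrow_{F'}(\tau\cdot S).
\]
Moreover, if $g$ is a witness for $G$, then $g\cdot S$ is a witness for $F'$.

Put $\op{var}\,x=(x,\lambda\pi.x,\op{none})$ and $\op{sub}_\pi\,w=\op{new}\,w\,(\op{tail}\,\pi)$. Both $\op{old}$ and $\op{sub}_\pi$ have type $\forall\sigma.W\sigma\to V'(\sigma\cdot S)$. The equalities above show that the following is a $G$-algebra. Each primed constructor is used at the tails $\sigma\cdot S$ of the indices $\sigma$ received.
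\begin{align*}
\op{lam}\,f&=(L\,\op{old},\ \lambda\pi.L\,\op{sub}_\pi,\ \op{some}\,f)
 &&\text{with } L\,k=\op{lam}'\,(\lambda x.k\,(f\,(\op{var}\,x)))\\
\op{tlam}\,g\,y&=(L\,\op{old},\ \lambda\pi.L\,\op{sub}_\pi,\ \op{some}\,y)
 &&\text{with } L\,k=\op{tlam}'\,(g\cdot S)\,(g.\op{shift}\,k\,y)\\
\op{app}\,u\,v&=(p,\ \lambda\pi.p_\pi,\ \op{none})
 &&\text{with } p=\op{app}'\,(\op{old}\,u)\,(\op{old}\,v)\\
\op{tapp}\,h\,u&=(q,\ \lambda\pi.q_\pi,\ \op{none})
 &&\text{with } q=\op{tapp}'\,(h\cdot S)\,(\op{old}\,u)\\
\op{ins}&=(\op{ins}',\ \lambda\pi.\op{num}'\,n,\ \op{none})
\end{align*}
Here $\op{num}'$ is $\op{num}$ for the primed algebra, and
\begin{align*}
p_\pi&=\begin{cases}
\op{old}\,(f\,(\op{var}\,(\op{old}\,v))) & \text{if $\pi$ is empty and }\op{fun}\,u=\op{some}\,f\\
\op{app}'\,(\op{sub}_\pi\,u)\,(\op{old}\,v) & \text{if $\pi$ begins with }0\\
\op{app}'\,(\op{old}\,u)\,(\op{sub}_\pi\,v) & \text{if $\pi$ begins with }1\\
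p&\text{otherwise,}\end{cases}\\
q_\pi&=\begin{cases}
\op{old}\,(h.\op{inst}\,y) & \text{if $\pi$ is empty and }\op{fun}\,u=\op{some}\,y\\
\op{tapp}'\,(h\cdot S)\,(\op{sub}_\pi\,u) & \text{if $\pi$ is nonempty}\\
q&\text{otherwise.}\end{cases}
\end{align*}

To state the invariant, we use two substitution instances of an index, witness or translated term $E$.
\begin{itemize}
\item $E^G$ has $G$ for $F$, the algebra above for the constructors, and $\op{var}\,x'$ for each free term variable $x$ of the program.
\item $E'$ has $F'$ for $F$, the primed constructors, $x'$ for each such $x$, and $\hat X\cdot S$ for each free companion $\hat X$.
\end{itemize}
If $E$ is an index or a witness, then $(E\{S\})^G=E'$ by~\eqref{eq:cons}. So Lemmas~\ref{lem:types}(1) and~\ref{lem:wit} give
\begin{equation}\label{eq:tail}
\ix A^G\cdot S=\ix A',\qquad g_A^G\cdot S\eqb g_A',\qquad h_{A,T}^G\cdot S\eqb h_{A,T}'.
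\end{equation}

\begin{lemma}\label{lem:step}
Let $e$ be a possibly open term, and let the parameter $n$ be a numeral.
\begin{enumerate}
\item $\op{old}\,\tr e^G\eqb\tr e'$.
\item If $e$ has a redex at $\pi$, then $\op{new}\,\tr e^G\,\pi\eqb\tr{e/(\pi,n)}'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1) for all terms by induction on $e$, and then (2) by a second induction. The cases of (1) and the cases of (2) with $\pi$ nonempty have the same form, so we treat them together.

For an immediate subterm $b$ of $e$, let $k$ be the function applied to it by the algebra, either $\op{old}$ or $\op{sub}_\pi$. Let $b^*$ be $b$ in the first case, and $b$ contracted at the tail of $\pi$ in the second. By induction, $k\,\tr b^G\eqb\tr{b^*}'$. As $b^*$ has the same type as $b$, equations~\eqref{eq:tail} show that the primed constructor receives the correct indices and witness.
\begin{itemize}
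\item Variables and $\iota$ are immediate, and the two forms of application follow directly.
\item For $\lambda x.b$, we have $L\,k\eqb\op{lam}'\,(\lambda x'.k\,\tr b^G)\eqb\tr{\lambda x.b^*}'$.
\item For $\Lambda X.b:A$, the definition of $\op{shift}_A$ gives
\[
L\,k\eqb\op{tlam}'\,g_A'\,\bigl(\Lambda\ix X.(k\,\tr b^G)[\hat X\cdot P/\hat X]\bigr)
\eqb\op{tlam}'\,g_A'\,\bigl(\Lambda\ix X.\tr{b^*}'[\hat X\cdot P/\hat X]\bigr).
\]
In $\tr{b^*}'$ the companion $\hat X$ has been replaced by $\hat X\cdot S$, and $(\hat X\cdot P)\cdot S=\hat X$. So the bound companion is restored, and the result is $\tr{\Lambda X.b^*}'$.
\end{itemize}
It remains to prove (2) when $e$ is itself the redex. We use (1) and Lemma~\ref{lem:quote}.
\begin{itemize}
\item If $e=(\lambda x.b)\,v$, then $\op{fun}\,\tr{\lambda x.b}^G\eqb\op{some}\,f$ with $f\,(\op{var}\,x')\eqb\tr b^G$. Hence
\[ p_\pi\eqb\op{old}\,\bigl(\tr b^G[\tr v'/x']\bigr)\eqb\tr b'[\tr v'/x']=\tr{b[v/x]}'. \]
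\item If $e=(\Lambda X.b)[T]$, then $y=\Lambda\ix X.\tr b^G$, so
\[ q_\pi\eqb\op{old}\,\bigl(y[\ix T^G]\bigr)\eqb\op{old}\,\tr{b[T/X]}^G\eqb\tr{b[T/X]}'. \]
\item If $e=\iota$, then $\op{num}'\,\bar n\eqb\tr{\bar n}'$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $\mathit{alg}_G$ be the algebra above, and define
\[
\op{contract}=\Lambda a\,\alpha.\lambda r.\lambda\pi.\lambda n.\ \Lambda F'.\lambda\mathit{alg}'.\ \op{new}\,(r[G]\,\mathit{alg}_G)\,\pi .
\]
The body has type $V'(a,\,R\cdot S)$, where $R=\lambda m.\alpha\,(G\cdot m)$. By~\eqref{eq:cons},
\[ R\cdot S=\lambda m.\alpha\,((G\cdot S)\cdot m)=\lambda m.\alpha\,(F'\cdot m), \]
so $\op{contract}$ has the stated type. For closed $v$ we have $\Lambda F'.\lambda\mathit{alg}'.\tr v'=\q v$. The equation is therefore Lemma~\ref{lem:step}(2).
\end{proof}

\subsection{Computing the trail}\label{sec:audit}

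Our second fold follows the normal-order evaluation of a program and updates a state once for each step. Its parameters are a type $\op{St}$ and terms $\op{tick}:\op{St}\to\op{St}$ and $\op{read}:\op{St}\to\Nat$. Take $G=\lambda m.\lambda\sigma.C\sigma$, where
\[ C\sigma=\op{St}\to\op{St}\times\op{St}\times\op{Option}(\sigma(\id)). \]
From an initial state, a value returns the state at weak head normal form, the state at normal form, and the body of the weak head normal form if that is an abstraction. Let $\op{fin}\,u\,s$ be the second component of $u\,s$, and let $\op{atom}=\lambda s.(s,s,\op{none})$. The algebra is
\begin{align*}
\op{lam}\,f&=\lambda s.\,(s,\ \op{fin}\,(f\,\op{atom})\,s,\ \op{some}\,f)\\
\op{tlam}\,g\,y&=\lambda s.\,(s,\ g.\op{strip}\,(\Lambda\sigma.\lambda u.\op{fin}\,u\,s)\,y,\ \op{some}\,y)\\
\op{app}\,u\,v&=\lambda s.\,\begin{cases}(t,\ \op{fin}\,v\,t',\ \op{none})&\text{if }u\,s=(t,t',\op{none})\\ f\,v\,(\op{tick}\,t)&\text{if }u\,s=(t,t',\op{some}\,f)\end{cases}\\
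\op{tapp}\,h\,u&=\lambda s.\,\begin{cases}(t,\ t',\ \op{none})&\text{if }u\,s=(t,t',\op{none})\\ h.\op{inst}\,y\,(\op{tick}\,t)&\text{if }u\,s=(t,t',\op{some}\,y)\end{cases}\\
\op{ins}&=\lambda s.\,\op{num}\,(\op{read}\,s)\,(\op{tick}\,s)
\end{align*}
where $\op{num}$ is built from the preceding operations. These terms are well typed because $(\sigma\Rightarrow\tau)(\id)=C\sigma\to C\tau$.

A \emph{spine} $\mathcal E$ is a hole applied to a sequence of terms and types, and a term $\mathcal E[x]$ is \emph{neutral}. A \emph{weak head normal form} (whnf) is a neutral term or an abstraction of either sort.

Let $\D(e)$ be $\tr e_G$ with $\op{atom}$ for each free term variable, and let $\D_x(e)$ be the same with $x$ left in place. For a whnf $w$, define $\mathrm{hd}(w)=\op{none}$ if $w$ is neutral, and
\[ \mathrm{hd}(\lambda x.b)=\op{some}\,(\lambda x.\D_x(b)),\qquad \mathrm{hd}(\Lambda X.b)=\op{some}\,(\Lambda\ix X.\D(b)). \]
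By Lemma~\ref{lem:quote},
\begin{equation}\label{eq:sub}
(\lambda x.\D_x(b))\,\D(v)\eqb\D(b[v/x]),\qquad (\Lambda\ix X.\D(b))[\ix T_G]\eqb\D(b[T/X]),
\end{equation}
where $\ix T_G$ is $\ix T$ with $G$ for $F$.

Let $\succ$ be the transitive closure of the union of $\red$ with the relation from a term to its immediate subterms. It is well founded. Indeed, an infinite chain would contain infinitely many reduction steps, and putting its terms back into their contexts would contradict Theorem~\ref{thm:sn}.

Now suppose that $s_0,s_1,\dots$ are closed terms with $\op{tick}\,s_i\eqb s_{i+1}$ and $\op{read}\,s_i\eqb\bar n_i$. To \emph{evaluate $e$ from time $i$} is to reduce it in normal order, each step advancing the time by one, and an $\iota$ contracted at time $j$ becoming $\bar n_j$.

\begin{lemma}\label{lem:drive}
Suppose that evaluating $e$ from time $i$ first reaches a whnf $w$ at time $j$, and reaches a normal form at time $l$. Then $\D(e)\,s_i\eqb(s_j,s_l,\mathrm{hd}(w))$.
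\end{lemma}

\begin{proof}
By induction on $e$ along $\succ$, for all $i$ at once.
\begin{itemize}
\item For a variable, $i=j=l$.
\item For $\lambda x.b$ and $\Lambda X.b$, we have $j=i$, and evaluation is that of $b$. By induction, $\op{fin}\,\D(b)\,s_i\eqb s_l$. The substitution made by $\op{strip}$ has no effect on the closed term $s_l$.
\item For $\iota$, evaluation continues with $\bar n_i$ from time $i+1$. Also $\D(\iota)\,s_i\eqb\D(\bar n_i)\,s_{i+1}$, and $\iota\succ\bar n_i$.
\item Let $e=u\,v$, and let $w_u,j_u,l_u$ be the data for $u$ from time $i$. By induction, $\D(u)\,s_i\eqb(s_{j_u},s_{l_u},\mathrm{hd}(w_u))$. Evaluation of $e$ reaches $w_u\,v$ at time $j_u$, and no whnf earlier. By Lemma~\ref{lem:basic}, $w_u$ is neutral or a $\lambda$-abstraction.

If $w_u$ is neutral, then $w=w_u\,v$ and $j=j_u$. Evaluation finishes with $w_u$ at time $l_u$ and then evaluates $v$. By induction, $\op{fin}\,\D(v)\,s_{l_u}\eqb s_l$, as required.

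If $w_u=\lambda x.b$, evaluation continues with $b[v/x]$ from time $j_u+1$. By~\eqref{eq:sub}, $\D(e)\,s_i\eqb\D(b[v/x])\,s_{j_u+1}$, and $e\succ b[v/x]$.
\item Let $e=u[T]$, with the same notation. If $w_u$ is neutral, then $j=j_u$ and $l=l_u$. Otherwise $w_u=\Lambda X.b$, evaluation continues with $b[T/X]$ from time $j_u+1$, and we conclude by the second equation of~\eqref{eq:sub}.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Let $\op{St}$ be the type of nonempty lists over $\Exp\,a\,\alpha$, encoded as a list paired with a last entry. Let $\op{read}\,s$ apply $\op{syntax}$ to each entry of $s$ and compute the number of the resulting list.

To define $\op{tick}\,s$, let $r$ be the last entry of $s$, and search $\op{syntax}\,r$ for the leftmost-outermost redex. This search is primitive recursive. If there is no redex, return $s$. If there is one at $\pi$, append $\op{contract}\,r\,\pi\,(\op{read}\,s)$ to $s$.

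Given $r$, let $u$ be its fold with these parameters, and compute $\op{fin}\,u\,[r]$. Let $\op{audit}\,r$ be this list and $\op{eval}\,r$ its last entry.

Let $e_0,\dots,e_k$ be the normal-order trail of $e$, and put $s_i=[\q{e_0},\dots,\q{e_{\min(i,k)}}]$. By parts (1) and (2), $\op{tick}\,s_i\eqb s_{i+1}$ for all $i$, and $n_i=\#(e_0,\dots,e_i)$ for $i\le k$. So evaluating $e$ from time $0$ follows exactly this trail. Lemma~\ref{lem:drive} gives $\op{fin}\,\D(e)\,s_0\eqb s_k$.
\end{proof}

\subsection{Other strategies}

For a pure term $e$, let $\mu(e)$ be the length of its longest reduction. This is finite by Theorem~\ref{thm:sn} and K\"onig's lemma. Take the algebra of Section~\ref{sec:audit} with $\op{St}=\Nat$, with $\op{tick}$ the successor and $\op{read}$ the identity. In the second clause for $\op{app}$, replace $f\,v\,(\op{tick}\,t)$ by
\[ f\,v\,(\op{tick}\,(\op{fin}\,v\,t)). \]
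This charges for normalizing each argument, even one that is then discarded. Define $\D$ and $\mathrm{hd}$ as before, for the modified algebra.

\begin{lemma}\label{lem:bound}
For every pure $e$ and every $i$, there are $j,l$ with $i\le j\le l$ and a whnf $w$ with $e\red^*w$ such that $\D(e)\,\bar\imath\eqb(\bar\jmath,\bar l,\mathrm{hd}(w))$ and
\[
\mu(w)\le l-j,\qquad \mu(\mathcal E[e])\le j-i+\mu(\mathcal E[w])\ \text{ for every spine }\mathcal E .
\]
In particular, $\mu(e)\le l-i$.
\end{lemma}

Let $\op{bound}\,r$ be $\op{fin}\,u\,\bar0$, where $u$ is the fold of $r$. The lemma gives part (4), which completes the proof of Theorem~\ref{thm:main}.

A \emph{monitor} for a closed type $A$ is a closed pure term of type $\op{List}(\Box A)\to\op{Option}\,\op{Path}$. Given the representation of a trail, it must return either $\op{none}$, to stop, or a redex position of the last term, to contract next.

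\begin{corollary}
For every monitor for $A$, there is a closed pure term that maps $\q e$, for each closed pure $e:A$, to the list representing the entire trail of $e$ chosen by that monitor.
\end{corollary}

\begin{proof}
Define $\op{tick}$ as for $\op{audit}$, but let the monitor choose the redex, and leave the list unchanged if it returns $\op{none}$. Iterate this $\op{bound}\,\q e$ times from $[\q e]$.
\end{proof}

A monitor may traverse, run or audit any earlier program in the trail before it decides.

\begin{remark}
The diagonal argument survives in the following form: no closed pure term $\op{enum}:\Nat\to\Box(\Nat\to\Nat)$ enumerates all representations. Otherwise let $d=\lambda n.\,1+\op{run}\,\bar0\,(\op{enum}\,n)\,n$, and choose $n$ with $\op{enum}\,\bar n\eqb\q d$. Then $d\,\bar n\eqb1+d\,\bar n$, which is impossible.
\end{remark}

\begin{remark}
An auditor receives executable entries, whereas $\iota$ gives a running program only the syntax of its own trail. Some such restriction is necessary. Suppose that a constant $\op{self}:\Box\Nat$ reduced to the representation of the initial program, and that $\op{replay}\,\q e$ reduced to $e$. Then the program $\op{replay}\,\op{self}$ would reduce to itself.
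\end{remark}

\section{Related work}\label{sec:related}

Our notion of audited computation descends from the calculi of Bavera and Bonelli~\cite{BB15} and Ricciotti and Cheney~\cite{RC17}. Later work studied provenance inspection~\cite{Ric17} and efficient evaluation of an untyped variant~\cite{RC18}. Unlike $\lambda^{hc}$, our calculus does not record proof codes in types, and $\iota$ refers to the trail of the whole program. A nested audited computation is written $\op{audit}\,\q e$, and needs no further primitive.

Pfenning and Lee~\cite{PL91} represented System F in $F_\omega$. Typed self-representations were given by Rendel, Ostermann and Hofer~\cite{ROH09}, Jay and Palsberg~\cite{JP11}, and Brown and Palsberg~\cite{BP15}, for calculi that are not normalizing. The closest work is that of Brown and Palsberg on $F_\omega$ and its extension~\cite{BP16,BP17}. From~\cite{BP16} we take the use of the carrier inside translated types, the four constructors for abstractions and applications, and the witnesses $\op{strip}$ and $\op{inst}$. We add the stream of carriers and the witness $\op{shift}$, which let a fold contract a redex and return a representation of the same form. This removes the need for the type analysis used in~\cite{BP17}, while the fold of Section~\ref{sec:audit} removes the need for general recursion.

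Pairing a term with an optional semantic function is familiar from Mogensen's self-reducer~\cite{Mog92} and from tagless partial evaluation~\cite{CKS09}. Both are relatives of normalization by evaluation~\cite{BS91}. Our translation of types is a comonadic one, like those used for dataflow languages by Uustalu and Vene~\cite{UV05}. Kinds of natural numbers appear, with primitive recursion, in the work of Crary and Weirich~\cite{CW99}. Bounding reductions by functionals goes back to Gandy~\cite{Gan80} and de Vrijer~\cite{dV87}, and the inequality behind Lemma~\ref{lem:bound} is standard in the study of perpetual reductions~\cite{vR99}.

Modal type theories make the analysis of code primitive. M{\oe}bius~\cite{JGMP22} allows code that itself analyses code, but has no normalization theorem. Hu and Pientka~\cite{HP23} obtain normalization by placing code in a lower layer than the programs that analyse it. Our representation covers every program, including the operations on representations.

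\section{Conclusions}

A strongly normalizing calculus can reduce, evaluate and audit its own programs, with every intermediate program available as typed, executable data. Type-level natural numbers are the only addition to $F_\omega$ that our construction needs.

Three questions remain. We do not know whether a structural self-evaluator exists in $F_\omega$ itself. We have no internal quotation operator $\Box A\to\Box\Box A$ mapping $\q e$ to $\q{\q e}$, which would correspond to the proof checker of justification logic. Finally, for programs containing $\iota$ we can perform any single step, but we compute complete trails only in normal order.

\begin{thebibliography}{99}
\bibitem{AF03} M. Abadi and C. Fournet. Access control based on execution history. In \emph{NDSS}, 2003.
\bibitem{Art01} S. Artemov. Explicit provability and constructive semantics. \emph{Bull. Symbolic Logic} 7(1), 2001.
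\bibitem{Bau16} A. Bauer. A Brown--Palsberg self-interpreter for G\"odel's System T. \emph{Mathematics and Computation} (blog post and accompanying note), January 2016.
\bibitem{BB15} F. Bavera and E. Bonelli. Justification logic and audited computation. \emph{J. Logic Comput.}, published online 2015.
\bibitem{BS91} U. Berger and H. Schwichtenberg. An inverse of the evaluation functional for typed $\lambda$-calculus. In \emph{LICS}, 1991.
\bibitem{BB85} C. B\"ohm and A. Berarducci. Automatic synthesis of typed $\Lambda$-programs on term algebras. \emph{Theoret. Comput. Sci.} 39, 1985.
\bibitem{BP15} M. Brown and J. Palsberg. Self-representation in Girard's System U. In \emph{POPL}, 2015.
\bibitem{BP16} M. Brown and J. Palsberg. Breaking through the normalization barrier: a self-interpreter for F-omega. In \emph{POPL}, 2016.
\bibitem{BP17} M. Brown and J. Palsberg. Typed self-evaluation via intensional type functions. In \emph{POPL}, 2017.
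\bibitem{CKS09} J. Carette, O. Kiselyov and C. Shan. Finally tagless, partially evaluated. \emph{J. Funct. Programming} 19(5), 2009.
\bibitem{CW99} K. Crary and S. Weirich. Flexible type analysis. In \emph{ICFP}, 1999.
\bibitem{Gan80} R. O. Gandy. Proofs of strong normalization. In \emph{To H. B. Curry: Essays on Combinatory Logic, Lambda Calculus and Formalism}, 1980.
\bibitem{Gir72} J.-Y. Girard. \emph{Interpr\'etation fonctionnelle et \'elimination des coupures de l'arithm\'etique d'ordre sup\'erieur}. Thesis, Universit\'e Paris VII, 1972.
\bibitem{GLT89} J.-Y. Girard, Y. Lafont and P. Taylor. \emph{Proofs and Types}. Cambridge University Press, 1989.
\bibitem{HP23} J. Z. S. Hu and B. Pientka. Layered modal type theories. arXiv:2305.06548, 2023.
\bibitem{JGMP22} J. Jang, S. G\'elineau, S. Monnier and B. Pientka. M{\oe}bius: metaprogramming using contextual types. In \emph{POPL}, 2022.
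\bibitem{JP11} B. Jay and J. Palsberg. Typed self-interpretation by pattern matching. In \emph{ICFP}, 2011.
\bibitem{Mog92} T. {\AE}. Mogensen. Efficient self-interpretation in lambda calculus. \emph{J. Funct. Programming} 2(3), 1992.
\bibitem{PL91} F. Pfenning and P. Lee. Metacircularity in the polymorphic $\lambda$-calculus. \emph{Theoret. Comput. Sci.} 89, 1991.
\bibitem{vR99} F. van Raamsdonk, P. Severi, M. H. S{\o}rensen and H. Xi. Perpetual reductions in $\lambda$-calculus. \emph{Inform. and Comput.} 149, 1999.
\bibitem{ROH09} T. Rendel, K. Ostermann and C. Hofer. Typed self-representation. In \emph{PLDI}, 2009.
\bibitem{Ric17} W. Ricciotti. A core calculus for provenance inspection. In \emph{PPDP}, 2017.
\bibitem{RC17} W. Ricciotti and J. Cheney. Strongly normalizing audited computation. In \emph{CSL}, 2017.
\bibitem{RC18} W. Ricciotti and J. Cheney. Explicit auditing. In \emph{ICTAC}, 2018. arXiv:1808.00486.
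\bibitem{UV05} T. Uustalu and V. Vene. The essence of dataflow programming. In \emph{APLAS}, 2005.
\bibitem{dV87} R. de Vrijer. Exactly estimating functionals and strong normalization. \emph{Indag. Math.} 49, 1987.
\end{thebibliography}

\appendix
\section{Proofs}\label{app:proofs}

\subsection*{Proof of Lemma~\ref{lem:basic}}

Orient the equations on types from left to right. Translate types into G\"odel's System T by sending both base kinds to the type of numbers, treating $\to$ and each $\forall_K$ as free variables, and defining $\op{pre}$ and $\op{ifz}$ by the recursor. Each step other than $\eta$ becomes at least one step of System T, which is strongly normalizing~\cite{GLT89}.

The $\eta$-steps decrease size. They act at arrow kinds, so they create no redex of the three new rules, and can be postponed as usual. Hence rewriting of types terminates.

The only critical pairs are the usual joinable ones between $\beta$ and $\eta$, so rewriting is confluent by Newman's lemma. Equality is decided by comparing normal forms. No rule applies at the root of an arrow or a quantifier, so these are injective and distinct. The remaining claims then have the same proofs as for $F_\omega$. \qed

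\subsection*{Proof of Theorem~\ref{thm:sn}}

Erase all types, type abstractions and type applications, and let $\iota$ reduce to any erased numeral. A \emph{candidate} is a set of strongly normalizing untyped terms that is closed under reduction and contains every non-abstraction whose one-step reducts all belong to it.

Interpret $*$ as the set of candidates, $\op N$ as $\mathbb N$, and $K\to L$ as the full function space. Interpret $A\to B$ as the terms that send the candidate of $A$ into that of $B$, and $\forall X^K$ as intersection over the interpretation of $K$. Interpret $\op z$, $\op{suc}$, $\op{pre}$ and $\op{ifz}$ as zero, successor, truncated predecessor and the test for zero. Equal types then have equal interpretations.

Girard's induction on typing derivations~\cite{Gir72,GLT89} shows that the erasure of a pure term lies in the candidate of its type, whenever its variables are replaced by members of theirs. Since reduction is infinitely branching here, the inner inductions are well-founded inductions on reduction, rather than inductions on its length.

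In particular, all erased numerals lie in the candidate of $\Nat$. They are the only reducts of $\iota$, so $\iota$ lies there too, and the induction extends to all terms. Thus erasures are strongly normalizing. Finally, contracting a type application leaves the erasure unchanged and removes one $\Lambda$, while every other step is a step on erasures. \qed

\subsection*{Proof of Lemma~\ref{lem:types}}

(1) The kinds follow by induction on $T$. We have $T^\bullet\,\id=T^\circ\{\id\}=T^\circ$ and $X^\bullet=\lambda m.(\hat X\cdot m)\,\id=\hat X$. By~\eqref{eq:shift},
\[ T^\bullet\{m\}=\lambda m'.T^\circ\{m'\}\{m\}=\lambda m'.T^\circ\{m\circ m'\}=T^\bullet\cdot m. \]

(2) It suffices to compare the two composite substitutions on variables. On $\hat X$ they give $U^\bullet\{m\}$ and $U^\bullet\cdot m$, which agree by (1). On other variables they plainly agree. The equation for $T^\circ$ follows by induction on $T$. The base case is $X^\circ[\ix U/\ix X]=U^\bullet\,\id=U^\circ$. At each stage, the equation for $T^\bullet$ follows from that for $T^\circ$ by the commutation just proved.

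(3) For $\beta$, part (2) gives $((\lambda X.T)\,U)^\circ=T^\circ[\ix U/\ix X]=(T[U/X])^\circ$. For $\eta$, part (1) gives $(\lambda X.T\,X)^\circ=\lambda X.\lambda\hat X.T^\circ\,X\,\hat X=T^\circ$. The other three equations translate to instances of themselves, and every clause of the translation respects equality.

(4) By (1), $(V\ix A)\{m\}=F\,m\,(\ix A\cdot m)=V_m\ix A$. Hence $(A\to B)^\bullet=\lambda m.V_m\ix A\to V_m\ix B$. \qed

\subsection*{Proof of Lemma~\ref{lem:bound}}

An abstraction has the same value of $\mu$ as its body. For neutral $w$, we have $\mu(w\,v)=\mu(w)+\mu(v)$ and $\mu(w[T])=\mu(w)$. We also need
\begin{align}
\mu(\mathcal E[(\lambda x.b)\,v])&\le1+\mu(v)+\mu(\mathcal E[b[v/x]]),\label{eq:mu1}\\
\mu(\mathcal E[(\Lambda X.b)[T]])&\le1+\mu(\mathcal E[b[T/X]]).\label{eq:mu2}
\end{align}
For~\eqref{eq:mu1}, take any reduction of the term on the left. Until the displayed redex is contracted, all steps occur inside $b$, $v$ or the arguments in $\mathcal E$, leading to some $b'$, $v'$ and $\mathcal E'$. At most $\mu(v)$ of them occur in $v$. If there are $r$ others, then $\mathcal E[b[v/x]]$ reduces to $\mathcal E'[b'[v'/x]]$ in at least $r$ steps. Any steps after the contraction extend that reduction. This proves~\eqref{eq:mu1}, and~\eqref{eq:mu2} is the same argument without $v$.

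We now use induction along $\succ$, for all $i$ at once. For a variable, take $w=e$ and $j=l=i$. For an abstraction, take $w=e$ and $j=i$, and let $l$ be given by the induction hypothesis for the body.

Let $e=u\,v$, and let $w_u,j_u,l_u$ be given by the hypothesis for $u$ at $i$. For every spine $\mathcal E$ we then have
\[ \mu(\mathcal E[u\,v])\le j_u-i+\mu(\mathcal E[w_u\,v]). \]
\begin{itemize}
\item If $w_u$ is neutral, take $w=w_u\,v$ and $j=j_u$. Let $l$ be the second component given by the hypothesis for $v$ at $l_u$. Then $\mu(w)=\mu(w_u)+\mu(v)\le(l_u-j_u)+(l-l_u)=l-j$.
\item If $w_u=\lambda x.b$, let $l_v$ be the second component for $v$ at $j_u$, so that $\mu(v)\le l_v-j_u$. By~\eqref{eq:sub}, $\D(e)\,\bar\imath\eqb\D(b[v/x])\,\overline{l_v+1}$. Take $w,j,l$ from the hypothesis for $b[v/x]$ at $l_v+1$. By~\eqref{eq:mu1},
\begin{align*}
\mu(\mathcal E[e])&\le(j_u-i)+1+(l_v-j_u)+(j-l_v-1)+\mu(\mathcal E[w])\\
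&=j-i+\mu(\mathcal E[w]).
\end{align*}
\end{itemize}
Finally let $e=u[T]$, with the same notation. If $w_u$ is neutral, take $w=w_u[T]$, $j=j_u$ and $l=l_u$. If $w_u=\Lambda X.b$, take $w,j,l$ from the hypothesis for $b[T/X]$ at $j_u+1$, and use~\eqref{eq:sub} and~\eqref{eq:mu2}. \qed

\end{document}
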